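\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\rstar}{r^{\star}}
\newcommand{\av}[1]{\big\langle #1 \big\rangle}

\title{A Short Proof of the Erd\H{o}s--Fuchs Theorem\\ for Ordered Representation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $k\geq 2$ and a set $\mA$ of non-negative integers, let $r^{\leq}_k(\mA,n)$ and $r^{<}_k(\mA,n)$ count the non-decreasing and the increasing $k$-tuples in $\mA^k$ with sum $n$. Cao-Labora, Ru\'e and Spiegel proved that
\[
 \sum_{j=0}^{n}\big(\rstar_k(\mA,j)-c\big)=o\big(n^{1/4}\log^{-1/2}n\big)
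\]
fails for every $c>0$ and $\star\in\{\leq,<\}$. We give a short, self-contained proof, in which the $2/k$-th power of the generating function is averaged against the Poisson kernel and only second moments are needed. The same inequality also rules out the error term $o(n^{1/4})$ and recovers their theorem on the mean squared error.
\end{abstract}

\section{Introduction}

For $\mA\subseteq\NN_0=\{0,1,2,\dots\}$ and $k\geq2$, let $r_k(\mA,n)$ be the number of tuples $(a_1,\dots,a_k)\in\mA^k$ with sum $n$. Erd\H{o}s and Fuchs~\cite{EF} showed that $\sum_{j\leq n}(r_2(\mA,j)-c)$ is never $o(n^{1/4}\log^{-1/2}n)$ when $c>0$. The logarithm was removed by Jurkat (unpublished) and by Montgomery and Vaughan~\cite{MV}, and Tang~\cite{Tang} extended that result to $r_k$. Recently Yan~\cite{Yan} raised the exponent for $r_k$ to $(1-1/k)^2$. In the other direction, Yang and Zhao~\cite{YZ}, improving on Ruzsa~\cite{Ruzsa}, found a set for which the error for $r_2$ is $O(n^{1/4}\log^{1/2}n)$.

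This note concerns the \emph{ordered representation functions}
\[
 \rstar_k(\mA,n)=\#\big\{(a_1,\dots,a_k)\in\mA^k:\ a_1\star a_2\star\dots\star a_k,\ a_1+\dots+a_k=n\big\},\qquad \star\in\{\leq,<\}.
\]
Our purpose is to give a short proof of the main theorem of Cao-Labora, Ru\'e and Spiegel~\cite[Theorem~1.1]{CRS}.

\begin{theorem}\label{thm:main}
If $k\geq2$, $c>0$ and $\star\in\{\leq,<\}$, then no set $\mA\subseteq\NN_0$ satisfies
\[
 \sum_{j=0}^{n}\big(\rstar_k(\mA,j)-c\big)=o\big(n^{1/4}\log^{-1/2}n\big).
\]
\end{theorem}

With $f(z)=\sum_{a\in\mA}z^a$, the generating function of $\rstar_k$ is $f(z)^k/k!$ plus a combination of products of fewer than $k$ factors $f(z^\ell)$. The main work in~\cite{CRS} is to show that these products are negligible when integrated against $|1+z+\dots+z^{M-1}|^2$. This is done by comparing weighted moments of $f$ of all orders up to $k$ in an induction with three cases, followed by a separate argument for the substitution $z\mapsto z^\ell$ when $\ell$ divides $M$. Two changes make all of this unnecessary. First, we take the $2/k$-th power \emph{before} integrating, so that only second moments occur. Second, we use the Poisson kernel as the weight. The second moment of $f(z^\ell)$ is then a sum of $\ell$-th powers of numbers in $[0,1]$, and so it is largest for $\ell=1$.

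The remaining ideas are not new. Bounding a second moment from below by its diagonal, and the error term from above by Parseval's identity, is the method of~\cite{EF}. Integration around the whole circle with a smoothing weight appears in the work of S\'ark\"ozy~\cite{Sarkozy} and in Newman's proof of the Erd\H{o}s--Fuchs theorem~\cite{Newman}. The plan of isolating the term $f^k$ is that of~\cite{CRS}.

Applying our main inequality on two circles removes the logarithm, as was asked in~\cite[Section~5]{CRS}.

\begin{theorem}\label{thm:nolog}
Theorem~\ref{thm:main} remains true with the error term $o(n^{1/4})$.
\end{theorem}

Yan~\cite{Yan} also compares two circles in treating $r_k$, and the device is a finite-difference form of the differentiation used in~\cite{DP}. We have not had access to the related paper of Yan and Li~\cite{YL}, and we claim no priority for the statement of Theorem~\ref{thm:nolog}. Finally, the same inequality with a constant weight gives the second result of~\cite{CRS}.

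\begin{theorem}\label{thm:square}
Let $k\geq2$, $c\geq0$, $\star\in\{\leq,<\}$ and $\mA=\{a_1<a_2<\cdots\}\subseteq\NN_0$. If $c>0$ or $a_m=O(m^k)$, then
\[
 \limsup_{n\to\infty}\frac1n\sum_{j=0}^n\big(\rstar_k(\mA,j)-c\big)^2>0 .
\]
\end{theorem}

\paragraph{Outline.} Section~\ref{sec:prelim} contains the main inequality and two elementary bounds, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Nothing after that point is needed for it. Theorems~\ref{thm:nolog} and~\ref{thm:square} are proved in Sections~\ref{sec:nolog} and~\ref{sec:square}, and Section~\ref{sec:further} poses a question.

\section{Preliminaries}\label{sec:prelim}

Fix $k$, $c$, $\star$ and $\mA$. The notations $X\ll Y$ and $X=O(Y)$ mean that $|X|\leq CY$ for a constant $C$ depending only on these data. For $|z|<1$ put
\[
 f(z)=\sum_{a\in\mA}z^a,\qquad g(z)=\sum_{n\geq0}\rstar_k(\mA,n)z^n,\qquad Q(z)=1+\sum_{\ell=1}^k|f(z^\ell)|^2 .
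\]
Since $\rstar_k\leq r_k$, we have $g(x)\leq f(x)^k$ for $0\leq x<1$.

\subsection{Encoding the representation functions}

\begin{lemma}\label{lem:encoding}
For $|z|<1$ we have $|k!\,g(z)-f(z)^k|\leq k!\,Q(z)^{(k-1)/2}$.
\end{lemma}

\begin{proof}
Let $\chi$ be the trivial character of the symmetric group $\Sym_k$ if $\star$ is $\leq$, and the sign if $\star$ is $<$. We use the classical cycle index formula (see~\cite[Section~I.2]{Macdonald})
\begin{equation}\label{eq:cycle}
 k!\,g(z)=\sum_{\sigma\in\Sym_k}\chi(\sigma)\prod_{\gamma\text{ cycle of }\sigma}f\big(z^{|\gamma|}\big).
\end{equation}
To verify it, sum $\chi(\sigma)z^{a_1+\dots+a_k}$ over all pairs $(\sigma,\mathbf a)\in\Sym_k\times\mA^k$ in which $\sigma$ fixes $\mathbf a$. The tuples fixed by $\sigma$ are those that are constant on its cycles, which gives the right-hand side. On the other hand, each orbit of tuples accounts for exactly $k!$ pairs. These all have $\chi(\sigma)=1$ unless $\chi$ is the sign and the tuples have a repeated entry, in which case each stabiliser contains a transposition and the signs cancel. This gives the left-hand side.

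The identity permutation contributes $f(z)^k$ to~\eqref{eq:cycle}. Every other product has at most $k-1$ factors, each of modulus at most $Q(z)^{1/2}$, and $Q(z)\geq1$.
\end{proof}

\subsection{The dominant term on average}

Given a real parameter $M\geq1$, let $\rho=1-1/M$ and consider the Poisson kernel
\[
 P(\theta)=\sum_{n\in\ZZ}\rho^{|n|}e^{in\theta}=\frac{1-\rho^2}{|1-\rho e^{i\theta}|^2},
\]
which is positive and has mean $1$. For $0<r<1$ and a function $F$ of $z$, define the average
\[
 \av{F}_r=\frac1{2\pi}\int_{-\pi}^{\pi}F(re^{i\theta})P(\theta)\,d\theta .
\]
Since $\av{z^a\bar z^{\,b}}_r=r^{a+b}\rho^{|a-b|}$, for every integer $\ell\geq1$ we have
\begin{equation}\label{eq:moment}
 \av{|f(z^\ell)|^2}_r=\sum_{a,b\in\mA}\big(r^{a+b}\rho^{|a-b|}\big)^{\ell}\leq\sum_{a,b\in\mA}r^{a+b}\rho^{|a-b|}=\av{|f|^2}_r=:V(r).
\end{equation}

\begin{proposition}\label{prop:key}
Uniformly in $M\geq1$ and $0<r<1$,
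\begin{equation}\label{eq:compare}
 \Big|V(r)-\av{|k!\,g|^{2/k}}_r\Big|\leq k!\,\big(1+kV(r)\big)^{1-1/k},
\end{equation}
and consequently
\begin{equation}\label{eq:key}
 f(r^2)^{k/2}\leq V(r)^{k/2}\ll1+\av{|g|}_r .
\end{equation}
\end{proposition}

\begin{proof}
As $2/k\leq1$, all complex numbers $u,v$ satisfy $\big||u|^{2/k}-|v|^{2/k}\big|\leq|u-v|^{2/k}$. Lemma~\ref{lem:encoding} therefore gives
\[
 \big||f|^2-|k!\,g|^{2/k}\big|\leq k!\,Q^{1-1/k}.
\]
By~\eqref{eq:moment} we have $\av{Q}_r\leq1+kV(r)$, so averaging and applying Jensen's inequality proves~\eqref{eq:compare}.

The right-hand side of~\eqref{eq:compare} is at most $V(r)/2+O(1)$. Hence, by Jensen's inequality again, $V(r)\ll1+\av{|g|}_r^{2/k}$. Finally, the terms with $a=b$ in~\eqref{eq:moment} show that $V(r)\geq f(r^2)$.
\end{proof}

\subsection{Two elementary bounds}

\begin{lemma}\label{lem:bounds}
Let $N\geq2$ be real, $1\leq M\leq N$ and $r=1-1/N$. If $\Delta(z)=\sum_{n\geq0}\Delta_nz^n$ converges for $|z|<1$, then
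\[
 \av{|1-z|^{-1}}_r\ll M\log N\qquad\text{and}\qquad\av{|(1-z)\Delta(z)|}_r^2\leq\frac8M\sum_{n\geq0}|\Delta_n|^2r^{2n}.
\]
\end{lemma}

\begin{proof}
For $|\theta|\leq\pi$ we have
\begin{equation}\label{eq:pointwise}
 P(\theta)\leq2M\qquad\text{and}\qquad|1-re^{i\theta}|=\big(N^{-2}+4r\sin^2(\theta/2)\big)^{1/2}\gg N^{-1}+|\theta|,
\end{equation}
and integration gives the first bound. Next, $0\leq r-\rho\leq1-\rho\leq|1-\rho e^{i\theta}|$, so that $|1-re^{i\theta}|\leq2|1-\rho e^{i\theta}|$. Thus $|1-re^{i\theta}|^2P(\theta)\leq4(1-\rho^2)\leq8/M$, and the second bound follows from the Cauchy--Schwarz inequality and Parseval's identity.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $\Delta_n=\sum_{j=0}^n(\rstar_k(\mA,j)-c)$ and $\Delta(z)=\sum_{n\geq0}\Delta_nz^n$, so that
\begin{equation}\label{eq:g}
 g(z)=\frac{c}{1-z}+(1-z)\Delta(z).
\end{equation}
Suppose that $\Delta_n=o(n^{1/4}\log^{-1/2}n)$. We fix $\varepsilon\in(0,1)$, let $N\to\infty$, and apply~\eqref{eq:key} with $r=1-1/N$ and $M=\varepsilon N^{1/2}/\log N$.

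\paragraph{The lower bound.} As $\Delta_n=o(n)$, we have $\Delta(x)=o((1-x)^{-2})$ when $x\to1^-$. Hence~\eqref{eq:g} gives
\begin{equation}\label{eq:real}
 f(x)^k\geq g(x)\sim\frac{c}{1-x}\qquad(x\to1^-),
\end{equation}
and in particular $f(r^2)^{k/2}\gg N^{1/2}$.

\paragraph{The upper bound.} Let $S=\sum_{n\geq0}\Delta_n^2r^{2n}$. The terms with $n\leq N^{1/2}$ contribute $O(N^{3/4})$. For the others, $\Delta_n^2=o(n^{1/2}/\log N)$ uniformly, while $\sum_n n^{1/2}r^{2n}\leq N^{1/2}\sum_n(1+n/N)r^n\leq2N^{3/2}$. Thus $S=o(N^{3/2}/\log N)$. By~\eqref{eq:g} and Lemma~\ref{lem:bounds},
\[
 \av{|g|}_r\ll M\log N+(S/M)^{1/2}=\big(\varepsilon+o(1)\big)N^{1/2}.
\]

\paragraph{The contradiction.} Inserting both bounds into~\eqref{eq:key} gives $1\ll\varepsilon+o(1)$, with an implied constant independent of $\varepsilon$. This is false when $\varepsilon$ is small enough.\hfill$\square$

\section{Proof of Theorem~\ref{thm:nolog}}\label{sec:nolog}

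Keep the notation $\Delta_n$, $\Delta(z)$ and $S$, and suppose only that $\Delta_n=o(n^{1/4})$. Then~\eqref{eq:real} still holds, and the same splitting of the sum gives $S=o(N^{3/2})$. This time we take $M=\varepsilon N^{1/2}$ and use the two radii $r=1-1/N$ and $s=1-2/N$. Lemma~\ref{lem:bounds}, applied with $N$ and with $N/2$, gives
\begin{equation}\label{eq:small}
 \av{|(1-z)\Delta(z)|}_r+\av{|(1-z)\Delta(z)|}_s=o(N^{1/2}).
\end{equation}
We estimate $V(r)-V(s)$ from both sides.

\paragraph{The lower bound.} By~\eqref{eq:real} we have $f(x)\to\infty$ as $x\to1^-$, and clearly $Q(x)\leq1+kf(x)^2$. Lemma~\ref{lem:encoding} therefore gives $f(x)^k\sim k!\,g(x)\sim k!\,c/(1-x)$. Every term of $V$ in~\eqref{eq:moment} is non-decreasing in the radius, so keeping only the diagonal we get
\[
 V(r)-V(s)\geq f(r^2)-f(s^2)\sim\big(2^{-1/k}-4^{-1/k}\big)(k!\,cN)^{1/k}.
\]

\paragraph{The upper bound.} By~\eqref{eq:g} and Lemma~\ref{lem:bounds} we have $\av{|g|}_r\ll N^{1/2}\log N$, so~\eqref{eq:key} yields $V(s)\leq V(r)\ll N^{1/k}\log^{2/k}N$. The right-hand side of~\eqref{eq:compare} is therefore $o(N^{1/k})$ at both radii. Subtracting, and using $|u|^{2/k}-|v|^{2/k}\leq|u-v|^{2/k}$ and Jensen's inequality, we obtain
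\[
 V(r)-V(s)\leq\Big(\frac{k!}{2\pi}\int_{-\pi}^{\pi}\big|g(re^{i\theta})-g(se^{i\theta})\big|P(\theta)\,d\theta\Big)^{2/k}+o(N^{1/k}).
\]
Substitute~\eqref{eq:g} into this integral. The terms involving $\Delta$ contribute $o(N^{1/2})$ by~\eqref{eq:small}. By~\eqref{eq:pointwise}, again with $N$ and with $N/2$, the rest contributes at most
\[
 \int_{-\pi}^{\pi}\frac{c\,(r-s)P(\theta)}{|1-re^{i\theta}|\,|1-se^{i\theta}|}\,d\theta\ll\frac MN\int_{-\pi}^{\pi}\frac{d\theta}{(N^{-1}+|\theta|)^2}\leq2M .
\]
Hence $V(r)-V(s)\ll(\varepsilon^{2/k}+o(1))N^{1/k}$, which contradicts the lower bound for small $\varepsilon$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:square}}\label{sec:square}

Put $d_n=\rstar_k(\mA,n)-c$ and suppose that $\sum_{j\leq n}d_j^2=o(n)$. With $r=1-1/N$, partial summation gives $\sum_n d_n^2r^{2n}=o(N)$. Take $M=1$, so that $P=1$. Since $g(z)=c/(1-z)+\sum_n d_nz^n$, Lemma~\ref{lem:bounds}, the Cauchy--Schwarz inequality and Parseval's identity give
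\[
 \av{|g|}_r\ll\log N+\Big(\sum_{n\geq0}d_n^2r^{2n}\Big)^{1/2}=o(N^{1/2}).
\]
By~\eqref{eq:key} it follows that $f(r^2)=o(N^{1/k})$. However, either hypothesis forces $f(r^2)\gg N^{1/k}$. If $c>0$, then $\Delta_n=\sum_{j\leq n}d_j=o(n)$ by Cauchy--Schwarz, so~\eqref{eq:real} applies. If $a_m=O(m^k)$, then $\mA$ has $\gg N^{1/k}$ elements up to $N$, and each contributes at least $r^{2N}\geq1/16$ to $f(r^2)$.\hfill$\square$

\section{Further research}\label{sec:further}

For $r_k$ with $k\geq3$, Yan's exponent $(1-1/k)^2$ is best possible by a construction of Guo and Yan~\cite{GY}. The argument above gives the exponent $1/4$ for every $k$. It is natural to ask whether $(1-1/k)^2$ is also the correct exponent for $r_k^{\leq}$ and $r_k^{<}$.

\end{document}
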